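\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\MF}{MF}

\title{The Hirzebruch-Riemann-Roch formula for matrix factorizations by counting monomials}
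\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the Hirzebruch-Riemann-Roch formula of Polishchuk and Vaintrob for matrix factorizations, in its general form known as the Cardy condition. We write down a finite rank operator on the $\Hom$-complex that induces the identity on cohomology, and find its trace by counting monomials. The $G$-equivariant formula follows from a long exact sequence. We also give short computations of the boundary-bulk map and of the canonical form on Hochschild homology.
\end{abstract}

\section*{Introduction}

Let $R=k[[x_1,\ldots,x_n]]$, and let $w$ be an element of the maximal ideal $\mg$ defining an isolated singularity, so that the Milnor ring
$$\cA_w=R/\cJ_w,\qquad \cJ_w=(\pa_1w,\ldots,\pa_nw),$$
is finite-dimensional. By a \emph{matrix factorization} of $w$ we mean a free $\Z/2$-graded $R$-module $E$ of finite rank carrying an odd operator $\de_E$ whose square is $w$. For two factorizations $E$ and $F$ the module $\Hom_R(E,F)$ is a complex, with differential $d\phi=\de_F\phi-(-1)^{|\phi|}\phi\de_E$. We denote its cohomology by $\Hom_w(E,F)$.

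Polishchuk and Vaintrob \cite{PV} expressed traces on this space as residues. For a closed endomorphism $\alpha$ of $E$ put
\begin{equation}\label{tau-eq}
\tau^E(\alpha)=\str_R(\pa_n\de_E\cdots\pa_1\de_E\,\alpha)\in\cA_w,\qquad \ch(E)=\tau^E(\id_E),
\end{equation}
and define a bilinear form on $\cA_w$ by
\begin{equation}\label{form-eq}
\lan h,h'\ran_w=(-1)^{\binom n2}\Res\begin{bmatrix}hh'\,dx_1\wedge\ldots\wedge dx_n\\ \pa_1w,\ldots,\pa_nw\end{bmatrix}.
\end{equation}
Closed homogeneous endomorphisms $\alpha$ of $E$ and $\beta$ of $F$ act on $\Hom_R(E,F)$ by $m_{\alpha,\beta}(\phi)=(-1)^{|\alpha||\beta|+|\alpha||\phi|}\beta\phi\alpha$. The theorem \cite[Thm.~4.1.4]{PV} states that
\begin{equation}\label{cardy-eq}
\str_k\bigl(m_{\alpha,\beta};\Hom_w(E,F)\bigr)=\lan\tau^E(\alpha),\tau^F(\beta)\ran_w .
\end{equation}
This is the Cardy condition. For identity morphisms it becomes the Hirzebruch-Riemann-Roch formula $\chi(\Hom_w(E,F))=\lan\ch(E),\ch(F)\ran_w$.

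The original proof passes through Dyckerhoff's Morita theory for matrix factorizations \cite{Dyck} and an extension of Shklyarov's Riemann-Roch theorem for dg-algebras \cite{Shk}. Dyckerhoff and Murfet \cite[Thm.~11.3]{DM} found a more elementary proof. They realize the $\Hom$-complex, up to shift and homotopy, as a summand of its reduction modulo $\cJ_w$. To compute the corresponding idempotent and its trace they use the perturbation lemma, Atiyah classes of a connection over $k[\pa_1w,\ldots,\pa_nw]$, and the description of residues by traces of commutators with this connection. Carqueville and Murfet \cite{CM} obtain \eqref{cardy-eq}, over any base ring, by evaluating one diagram in two ways; this rests on their construction of adjoints in the bicategory of Landau-Ginzburg models. Other approaches to the Riemann-Roch formula and its global versions use Hochschild-Kostant-Rosenberg maps \cite{BW,Kim} or topological $K$-theory \cite{Sho}.

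In this paper we prove \eqref{cardy-eq} by linear algebra. The operators $\la_j(\phi)=\pa_j\de_F\,\phi$ are null-homotopies for $\pa_jw$. Choose $b_{ij}\in R[x_i^{-1}]$ with $\sum_jb_{ij}\pa_jw=1$, and let $P_i$ be the operator that keeps those terms of a Laurent series in which exactly the variables $x_1,\ldots,x_i$ have negative exponents. We show that
\begin{equation}\label{T-intro}
T=P_0\,d\,P_1\,d\cdots P_{n-1}\,d\,P_n\,\det(b_{ij})\,\la_n\cdots\la_1
\end{equation}
is a chain map of finite rank inducing the identity on cohomology. When its trace is taken, the $i$th factor $d$ turns into $\pa_id$. The reason is that multiplication by $x_i^p$ carries exactly $p$ negative powers of $x_i$ to nonnegative ones. This gives a residue formula for traces on cohomology (Proposition \ref{trace-prop}). Expanding it for the $\Hom$-complex gives \eqref{cardy-eq}, sign included (Theorem \ref{main-thm}). Apart from basic homological algebra, the proof uses two standard facts: the transformation law for residues, which can serve as their definition, and the regularity of a system of parameters of $R$.

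The closest earlier work is \cite{DM}. The plan of reducing to a finite-dimensional trace by means of the product of the $\la_j$, and then separating $E$ from $F$, is taken from there. What is new is the operator \eqref{T-intro} and the computation of its trace, which replace the perturbation lemma, the connections and the trace theory of residues. The idea of getting residues from traces of products of projectors and multiplication operators is due to Tate \cite{Tate} and Beilinson \cite{Bei}; Lemma \ref{count-lem} is an unsymmetrized relative of a formula of Braunling \cite[Thm.~4]{Br}. For free resolutions and the identity endomorphism, formulas like Proposition \ref{trace-prop} go back to Lejeune-Jalabert (see \cite{Wul,LW}).

Section \ref{trace-sec} treats complexes over $R$, and section \ref{noneq-sec} completes the proof of \eqref{cardy-eq}. The rest of the paper consists of two complements. In section \ref{eq-sec} we deduce the explicit equivariant formula \cite[Thm.~4.2.1(ii)]{PV}, without using or recomputing equivariant Hochschild homology. In section \ref{hoch-sec} we verify that, under Dyckerhoff's isomorphism, \eqref{tau-eq} and \eqref{form-eq} are the categorical boundary-bulk map and the canonical form \cite[Thm.~3.2.3, Cor.~4.1.3]{PV}. Thus \eqref{cardy-eq} is also obtained with the categorical meaning of its terms.

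\bigskip
\noindent{\it Notations and conventions.} As in \cite{PV}, the field $k$ has characteristic zero, although sections \ref{trace-sec} and \ref{noneq-sec} hold over any field as long as $\dim_k\cA_w<\infty$. Free modules come with homogeneous bases, and $\pa_i=\pa/\pa x_i$ is applied to matrices entry by entry. Brackets denote supercommutators. The supertrace $\str$ vanishes on supercommutators and on odd operators. We allow $n=0$, in which case $\Res$ is the identity map of $k$.

\section{Traces on complexes over power series}\label{trace-sec}

\subsection{Operators of finite rank}

An operator of finite rank on a vector space has a trace, and $\tr(AB)=\tr(BA)$ whenever one of the two maps has finite rank. The Hopf trace formula extends to such operators.

\begin{lem}\label{hopf-lem}
If $T$ is an even chain endomorphism of finite rank of a $\Z/2$-graded complex $C$ of vector spaces, then $\str_k(T;C)=\str_k(T;H(C))$.
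\end{lem}

\begin{proof}
Write $T=AB$, where $A$ is the inclusion of the finite-dimensional subcomplex $T(C)$. Then $\str(AB)=\str(BA)=\str H(BA)=\str H(AB)$, the middle equality being the usual Hopf formula for $T(C)$.
\end{proof}

Let $L=R[x_1^{-1},\ldots,x_n^{-1}]$. Its elements are series in the monomials $x^v$, $v\in\Z^n$, with exponents bounded below. Let $\res:L\to k$ be the coefficient of $(x_1\cdots x_n)^{-1}$. For $0\le i\le n$ let $P_i:L\to L$ be the $k$-linear projector keeping the terms with
$$v_1,\ldots,v_i<0,\qquad v_{i+1},\ldots,v_n\ge0.$$
In particular, $P_0L=R$.

\begin{lem}\label{count-lem}
Let $a_1,\ldots,a_n\in R$ and $u\in L$ act by multiplication. Then
$$S=P_0\,a_1\,P_1\,a_2\cdots P_{n-1}\,a_n\,P_n\,u:R\to R$$
has finite rank, and $\tr_k S=\res(\pa_1a_1\cdots\pa_na_n\cdot u)$.
\end{lem}

\begin{proof}
If $(x_1\cdots x_n)^Nu\in R$, then $P_nu$ kills the ideal $(x_1^N,\ldots,x_n^N)$. So $S$ has finite rank, and its trace is the sum over $v$ of the coefficients of $x^v$ in $S(x^v)$. Terms $x^{p_1},\ldots,x^{p_n},x^q$ of $a_1,\ldots,a_n,u$ contribute to either side of the formula only if $p_1+\cdots+p_n+q=0$, and there are finitely many such choices. Hence we may assume that $a_l=x^{p_l}$ and $u=x^{-p_1-\cdots-p_n}$, where $p_l=(p_{l1},\ldots,p_{ln})$. The residue is then $p_{11}\cdots p_{nn}$.

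Now $S$ either fixes or kills $x^v$. It fixes $x^v$ if and only if $P_l$ keeps $x^{v-p_1-\cdots-p_l}$ for every $l$. This means that, for each $i$, the exponent of $x_i$ in this monomial is nonnegative for $l<i$ and negative for $l\ge i$. Since that exponent is nonincreasing in $l$, the condition reads
$$p_{1i}+\cdots+p_{i-1,i}\ \le\ v_i\ <\ p_{1i}+\cdots+p_{i-1,i}+p_{ii}\qquad(i=1,\ldots,n).$$
It has $p_{11}\cdots p_{nn}$ solutions.
\end{proof}

\subsection{The trace formula}

Let $f_1,\ldots,f_n\in R$ generate an ideal of finite codimension. This ideal contains a power of each $x_i$, so there is a matrix $b=(b_{ij})$ with
$$b_{ij}\in R[x_i^{-1}],\qquad \sum_jb_{ij}f_j=1\qquad(i=1,\ldots,n).$$
By the transformation law \cite[III.9]{Hart}, the Grothendieck residue is given by
\begin{equation}\label{res-eq}
\Res_f(h):=\Res\begin{bmatrix}h\,dx_1\wedge\ldots\wedge dx_n\\ f_1,\ldots,f_n\end{bmatrix}=\res(h\det b).
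\end{equation}
It vanishes for $h\in(f_1,\ldots,f_n)$.

Let $(C,d)$ be a $\Z/2$-graded complex of free $R$-modules of finite rank, equipped with odd $R$-linear operators $\la_j$ such that $[d,\la_j]=f_j$. The module $H(C)$ is finitely generated and killed by the $f_j$, so it is finite-dimensional. Put
$$\om=\det(b)\,\la_n\cdots\la_1.$$
The next lemma is a form of the familiar splitting of a Koszul complex by null-homotopies (cf.\ \cite[Sec.~4]{DM}).

\begin{lem}\label{omega-lem}
There are matrices $\om_I$, $I\subset\{1,\ldots,n\}$, of parity $|I|$ and with entries in $R[x_i^{-1}:i\in I]$, such that $\om_\emptyset=1$, $\om_{\{1,\ldots,n\}}=\om$ and
\begin{equation}\label{omega-eq}
[d,\om_I]=\sum_{i\in I}(-1)^{\#\{l\in I\,:\,l>i\}}\,\om_{I\setminus\{i\}}.
\end{equation}
\end{lem}

\begin{proof}
Adjoin exterior variables $\theta_1,\ldots,\theta_n$, which are odd and supercommute with matrices. Put $\xi_j=\sum_ib_{ij}\theta_i$ and define $\om_I$ by
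$$\Omega=(1+\la_n\xi_n)\cdots(1+\la_1\xi_1)=\sum_I\om_I\theta_I,$$
where $\theta_I$ is the product of the $\theta_i$, $i\in I$, in increasing order. A pole in $x_i$ occurs only together with $\theta_i$, and the top term is $\la_n\cdots\la_1\xi_1\cdots\xi_n=\om\,\theta_1\cdots\theta_n$. Since $\xi_j^2=0$, we have
$$[d,1+\la_j\xi_j]=f_j\xi_j=(1+\la_j\xi_j)f_j\xi_j.$$
The Leibniz rule gives $[d,\Omega]=\Omega\sum_jf_j\xi_j=\Omega\sum_i\theta_i$, which is \eqref{omega-eq}.
\end{proof}

We let the projectors $P_i$ act on $C\otimes_RL$ coordinatewise.

\begin{lem}\label{T-lem}
The $k$-linear operator $T=P_0\,d\,P_1\,d\cdots P_{n-1}\,d\,P_n\,\om$ on $C$ is an even chain map inducing the identity on $H(C)$.
\end{lem}

\begin{proof}
Identify $M_i=P_iL$ with the quotient of $R[x_1^{-1},\ldots,x_i^{-1}]$ by the $R$-submodule spanned by series having no pole in at least one of $x_1,\ldots,x_i$. Then $M_0=R$, and there are exact sequences of $R$-modules
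$$0\to M_{i-1}\to M_{i-1}[x_i^{-1}]\to M_i\to0,$$
whose middle term is $M_{i-1}\oplus M_i$ as a vector space. In this decomposition the differential of $C\otimes_RM_{i-1}[x_i^{-1}]$ is triangular. Its off-diagonal block
$$P_{i-1}dP_i:C\otimes_RM_i\to C\otimes_RM_{i-1}$$
therefore anticommutes with the differentials and induces the connecting homomorphism. Also, $P_n[d,\om]=0$ on $C$ by \eqref{omega-eq}, so $P_n\om:C\to C\otimes_RM_n$ commutes with the differentials up to $(-1)^n$. Hence $T$ is an even chain map.

Let $c\in C$ be a cycle, and put $c_i=P_i(\om_{\{1,\ldots,i\}}c)\in C\otimes_RM_i$. The image of $\om_{\{1,\ldots,i\}}c$ in $C\otimes_RM_{i-1}[x_i^{-1}]$ lifts $c_i$. By \eqref{omega-eq} the differential of this lift is $c_{i-1}$, because each term other than $\om_{\{1,\ldots,i-1\}}c$ has no pole in one of $x_1,\ldots,x_{i-1}$. Thus $c_i$ is a cycle, and the connecting homomorphism sends $[c_i]$ to $[c_{i-1}]$. Since $c_n=P_n\om c$ and $c_0=c$, we get $[Tc]=[c]$.
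\end{proof}

\begin{prop}\label{trace-prop}
For every even $R$-linear chain map $m:C\to C$,
$$\str_k(m;H(C))=\Res_f\,\str_R(\pa_1d\cdots\pa_nd\;\la_n\cdots\la_1\,m).$$
\end{prop}

\begin{proof}
In the chosen basis of $C$, the matrix entries of $Tm$ are sums of operators as in Lemma \ref{count-lem}, where the $a_i$ are entries of $d$ and $u$ is an entry of $\om m$. So $Tm$ has finite rank and
$$\str_k(Tm;C)=\res\,\str_L(\pa_1d\cdots\pa_nd\;\om\,m).$$
The left-hand side equals $\str_k(m;H(C))$ by Lemmas \ref{hopf-lem} and \ref{T-lem}. The right-hand side is the required residue by \eqref{res-eq}.
\end{proof}

\begin{ex}
Let $n=1$ and $C=Re_0\oplus Re_1$, with $de_1=x^pe_0$ and $de_0=0$. Take $f=x^p$, $\la e_0=e_1$ and $\la e_1=0$. Then $T$ vanishes on $Re_1$. On $Re_0$ it is $P_0x^pP_1x^{-p}$, the projector onto the span of $1,x,\ldots,x^{p-1}$.
\end{ex}

\section{Hirzebruch-Riemann-Roch formula}

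\subsection{Non-equivariant case}\label{noneq-sec}

From now on $f_j=\pa_jw$. For a matrix factorization $E$, differentiating $\de_E^2=w$ gives
\begin{equation}\label{homotopy-eq}
[\de_E,\pa_j\de_E]=f_j.
\end{equation}
In particular, $Q_E=\pa_n\de_E\cdots\pa_1\de_E$ is closed modulo $\cJ_w$, so $\tau^E(\alpha)=\str_R(Q_E\alpha)\in\cA_w$ depends only on the cohomology class of $\alpha$. Shorter products have zero supertrace in $\cA_w$.

\begin{lem}\label{short-lem}
Let $\alpha$ be a closed endomorphism of $E$, and let $\phi=\alpha\,\pa_{i_p}\de_E\cdots\pa_{i_1}\de_E$, where $i_1<\cdots<i_p$ and $0\le p<n$. Then $\str_R\phi\in\cJ_w$.
\end{lem}

\begin{proof}
We may assume that $\cJ_w\ne R$. Then $f_1,\ldots,f_n$ is a system of parameters, hence a regular sequence in any order. Pick $j\notin\{i_1,\ldots,i_p\}$ and work modulo $(f_{i_1},\ldots,f_{i_p})$. By \eqref{homotopy-eq} we have $[\de_E,\phi]\equiv0$, and so
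$$0=\str_R[\de_E,\pa_j\de_E\,\phi]\equiv f_j\str_R\phi.$$
Since $f_j$ is not a zero divisor in the quotient ring, $\str_R\phi\equiv0$.
\end{proof}

\begin{thm}\label{main-thm}
Let $E$ and $F$ be matrix factorizations of an isolated singularity $w$. For homogeneous $\alpha\in\Hom_w(E,E)$ and $\beta\in\Hom_w(F,F)$,
$$\str_k\bigl(m_{\alpha,\beta};\Hom_w(E,F)\bigr)=\lan\tau^E(\alpha),\tau^F(\beta)\ran_w.$$
In particular, $\chi(\Hom_w(E,F))=\lan\ch(E),\ch(F)\ran_w$.
\end{thm}

\begin{proof}
Both sides vanish unless $|\alpha|=|\beta|$, which we assume. For homogeneous operators $X$ on $E$ and $Y$ on $F$ define operators on $C=\Hom_R(E,F)$ by
$$\rho(X)\phi=(-1)^{|X||\phi|}\phi X,\qquad \ell(Y)\phi=Y\phi.$$
The operators $\rho(X)$ and $\ell(Y)$ supercommute, and
$$\rho(X)\rho(X')=(-1)^{|X||X'|}\rho(X'X),\qquad \str_R\bigl(\rho(X)\ell(Y)\bigr)=\str_RX\cdot\str_RY.$$
The last identity is read off in the basis of matrix units. We have $d=\ell(\de_F)-\rho(\de_E)$ and $m_{\alpha,\beta}=\rho(\alpha)\ell(\beta)$, and by \eqref{homotopy-eq} we can take $\la_j=\ell(\pa_j\de_F)$. By Proposition \ref{trace-prop}, the supertrace we want is $\Res_f$ of
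$$\str_R\Bigl(\bigl(\ell(\pa_1\de_F)-\rho(\pa_1\de_E)\bigr)\cdots\bigl(\ell(\pa_n\de_F)-\rho(\pa_n\de_E)\bigr)\,\ell(Q_F)\rho(\alpha)\ell(\beta)\Bigr).$$
Expand the product. A term with fewer than $n$ factors $\rho(\pa_i\de_E)$ is a multiple of a supertrace from Lemma \ref{short-lem}, so its residue is zero. The one remaining term is
\begin{align*}
(-1)^{n+\binom n2}\str_R\bigl(\rho(Q_E)\ell(Q_F)\rho(\alpha)\ell(\beta)\bigr)
&=(-1)^{n+\binom n2}\str_R(\alpha Q_E)\str_R(Q_F\beta)\\
&=(-1)^{\binom n2}\str_R(Q_E\alpha)\str_R(Q_F\beta).
\end{align*}
In the first equality the sign $(-1)^{n|\alpha|}$ occurs twice, from moving $\rho(\alpha)$ past $\ell(Q_F)$ and from merging it with $\rho(Q_E)$. The second equality holds because $\str_R(\alpha Q_E)=(-1)^{n|\alpha|}\str_R(Q_E\alpha)$, and both vanish unless $|\alpha|\equiv n$ modulo $2$. Applying $\Res_f$ gives the form \eqref{form-eq}.
\end{proof}

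\subsection{The equivariant case}\label{eq-sec}

Let a finite group $G$ act on the $k$-algebra $R$, preserving $w$. A factorization $E$ is \emph{$G$-equivariant} if it carries an even semilinear action of $G$ commuting with $\de_E$. Put $V=\mg/\mg^2$. Given $g\in G$, use an equivariant splitting of $\mg\to V$ to choose the variables so that $g$ fixes $x_{r+1},\ldots,x_n$ and acts on the span of $x_1,\ldots,x_r$ without nonzero fixed vectors.

Let $w_g$ and $E_g$ be the restrictions of $w$ and $E$ to $x_1=\cdots=x_r=0$. Being invariant, $w$ has no terms of degree one in $x_1,\ldots,x_r$. Hence $\cA_{w_g}=\cA_w/(x_1,\ldots,x_r)$ is finite-dimensional. The element $g$ acts on $E_g$ as a closed endomorphism, so for $G$-invariant $\alpha$ we can set
$$\tau^E(\alpha)_g=\tau^{E_g}(g\circ\alpha)\in\cA_{w_g}.$$
This is the explicit expression of \cite[Sec.~3.3]{PV}.

\begin{thm}\label{G-thm}
Let $E$ and $F$ be $G$-equivariant, and let $\alpha\in\Hom_w(E,E)^G$ and $\beta\in\Hom_w(F,F)^G$ be homogeneous. Then
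$$\str_k\bigl(m_{\alpha,\beta};\Hom_w(E,F)^G\bigr)=\frac1{|G|}\sum_{g\in G}\frac{\lan\tau^E(\alpha)_{g^{-1}},\tau^F(\beta)_g\ran_{w_g}}{\det(1-g;V/V^g)}.$$
\end{thm}

\begin{proof}
As before we assume $|\alpha|=|\beta|$, and we choose invariant representatives. The left-hand side is the average over $g$ of $\str_k(U;H(C))$, where $C=\Hom_R(E,F)$ and $U(\phi)=g\circ m_{\alpha,\beta}(\phi)\circ g^{-1}$.

Fix $g$. After a finite extension of $k$ and a linear change of $x_1,\ldots,x_r$ we have $g(x_i)=\zeta_ix_i$ with $\zeta_i\ne1$ for $i\le r$. Put $C_i=C/(x_1,\ldots,x_i)C$. The triple $(\zeta_iU,U,U)$ is an endomorphism of the exact sequence
$$0\to C_{i-1}\xrightarrow{\,x_i\,}C_{i-1}\to C_i\to0.$$
By the long exact sequence, $H(C_i)$ is finite-dimensional and
$$\str_k(U;H(C_i))=(1-\zeta_i)\str_k(U;H(C_{i-1})).$$
Hence $\str_k(U;H(C_r))=\det(1-g;V/V^g)\str_k(U;H(C))$. But $C_r$ is the $\Hom$-complex from $E_g$ to $F_g$, and $U$ acts on it as $m_{g^{-1}\circ\alpha,\,g\circ\beta}$. Theorem \ref{main-thm} for $w_g$ completes the proof.
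\end{proof}

\section{Comparison with Hochschild homology}\label{hoch-sec}

Nothing above depends on this section. Here we identify \eqref{tau-eq} and \eqref{form-eq} with their categorical counterparts for the dg-category $\MF(w)$ of matrix factorizations.

\subsection{The boundary-bulk map}

Let $R^e=k[[x_1,\ldots,x_n,y_1,\ldots,y_n]]$ and $t_j=y_j-x_j$. For an element or a matrix $h$ over $R$ put
$$h^{(j)}=h(x_1,\ldots,x_j,y_{j+1},\ldots,y_n),\qquad \nabla_jh=(h^{(j-1)}-h^{(j)})/t_j.$$
Note that $\nabla_jh|_{y=x}=\pa_jh$. The \emph{stabilized diagonal} $\De$ is the exterior algebra over $R^e$ on odd generators $e_1,\ldots,e_n$, with the operator
$$\de_\De=\sum_j(t_j\iota_j+\nabla_jw\cdot e_j),$$
where $e_j$ acts by left multiplication and $\iota_j$ is the contraction with $e_j^*$. It is a factorization of $\widetilde w=w(y)-w(x)$.

The isomorphism $HH_*(\MF(w))\simeq\cA_w[n]$, to which the categorical statements refer, is defined through the following results of Dyckerhoff \cite[Sec.~6]{Dyck}. We use the conventions of \cite[Sec.~2.4]{PV}.
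\begin{itemize}
\item Perfect bimodules over $\MF(w)$ correspond to factorizations of $\widetilde w$. The bimodule represented by a pair $(E,F)$ corresponds to $\Hom_{R^e}(E(x),F(y))$, and derived tensor product with the diagonal bimodule corresponds to restriction to $y=x$.
\item The diagonal bimodule corresponds to $\De$, by means of the quasi-isomorphisms
$$\De\otimes_{R^e}\Hom_{R^e}(F(y),E(x))\to\Hom_R(F,E)$$
that set $e_1=\cdots=e_n=0$ and $y=x$.
\end{itemize}
Thus $HH_*(\MF(w))$ is the cohomology of the Koszul complex $\De|_{y=x}$. It is identified with $\cA_w$ by taking the coefficient of $e_1\cdots e_n$.

By definition, the boundary-bulk map is the restriction to $y=x$ of the morphism $\Hom_{R^e}(E(x),E(y))\to\De$ that corresponds to $\id_E$ by the Yoneda lemma. This morphism is $\phi\mapsto\str(D\phi)$, where $D$ is any even cycle in $\De\otimes\Hom_{R^e}(E(y),E(x))$ mapping to $\id_E$ under the above quasi-isomorphism. If we let the $e_j$ supercommute with matrices, the cycle condition is
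\begin{equation}\label{D-eq}
\de_\De(D)=D\,\de_E(y)-\de_E(x)\,D.
\end{equation}
It has a solution similar to the product $\Omega$ of Lemma \ref{omega-lem}. Up to signs, its expansion is the divided difference formula of \cite{CM} for the coevaluation map.

\begin{prop}\label{bb-prop}
The boundary-bulk map of $E$ is given by \eqref{tau-eq}.
\end{prop}

\begin{proof}
Write $\de=\de_E$, $u_j=1+e_j\nabla_j\de$ and $D=u_n\cdots u_1$. Applying $\nabla_j$ to $\de^2=w$ gives $\nabla_j\de\cdot\de^{(j-1)}+\de^{(j)}\nabla_j\de=\nabla_jw$. Therefore
$$(t_j\iota_j+\nabla_jw\cdot e_j)(u_j)=t_j\nabla_j\de+\nabla_jw\cdot e_j=u_j\de^{(j-1)}-\de^{(j)}u_j.$$
For $l\ne j$ the factor $u_l$ is even, commutes with $e_j$ and is killed by the derivation $\iota_j$. So we get a telescoping sum
$$\de_\De(D)=\sum_ju_n\cdots u_{j+1}\bigl(u_j\de^{(j-1)}-\de^{(j)}u_j\bigr)u_{j-1}\cdots u_1=D\de^{(0)}-\de^{(n)}D,$$
which is \eqref{D-eq}. The term of $D$ not involving the $e_j$ is $\id_E$. The top term is $e_1\cdots e_n\nabla_n\de\cdots\nabla_1\de$, and its restriction to $y=x$ is $e_1\cdots e_nQ_E$.
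\end{proof}

\subsection{The canonical bilinear form}

By \cite[Thm.~6.2 and its proof]{Shk}, the canonical form on the Hochschild homology of a smooth proper dg-algebra is the inverse of the Chern character of the diagonal bimodule. In our case this is the tensor $\ch(\De)\in\cA_{\widetilde w}=\cA_w\otimes\cA_w$. As in \cite[Sec.~4.1]{PV}, we identify $\cA_{-w}$ with $\cA_w$ and order the variables as $x_1,\ldots,x_n,y_1,\ldots,y_n$. (See \cite{BW} for the sign in another normalization.)

A determinant formula for $\ch(\De)$ is contained in \cite[Sec.~5.1]{KR}; we derive one directly. The last step below is the use of the transformation law made in \cite[Prop.~4.1.2]{PV}.

\begin{prop}
The canonical form on $HH_*(\MF(w))$ is given by \eqref{form-eq}.
\end{prop}

\begin{proof}
By Proposition \ref{bb-prop} for $\widetilde w$,
$$\ch(\De)=\str(\pa_{y_n}\de_\De\cdots\pa_{y_1}\de_\De\;\pa_{x_n}\de_\De\cdots\pa_{x_1}\de_\De).$$
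Each factor is an $R^e$-linear combination of the $e_i$ and $\iota_i$, and anticommutators of such combinations are scalars. A word in the $e_i$ and $\iota_i$ with nonzero supertrace must contain $e_i$ and $\iota_i$ equally often. It must contain them at least once, since the exterior algebra on $e_i$ has superdimension zero. So words of length less than $2n$ have supertrace zero, and the supertrace of a product of $2n$ combinations is alternating in its factors.

We may therefore replace $\pa_{x_j}\de_\De$ by
$$(\pa_{x_j}+\pa_{y_j})\de_\De=\sum_iB_{ij}e_i,\qquad B_{ij}=(\pa_{x_j}+\pa_{y_j})\nabla_iw.$$
The product of these $n$ operators is $\det(B)\,e_n\cdots e_1$. Using alternation again, we replace $\pa_{y_j}\de_\De$ by $\iota_j$. Since $\iota_n\cdots\iota_1e_1\cdots e_n$ is the projector onto $R^e\cdot1$, we obtain
$$\ch(\De)=\det(B)\str(\iota_n\cdots\iota_1e_n\cdots e_1)=(-1)^{\binom n2}\det B.$$

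Now apply $\pa_{x_j}+\pa_{y_j}$ to $w(y)-w(x)=\sum_it_i\nabla_iw$. Over the Artinian ring $A=k[[y]]/(f_1(y),\ldots,f_n(y))$ this gives $f_j(x)=\sum_iB_{ij}(x_i-y_i)$. By base change from $k$ to $A$ and the transformation law \cite[III.9]{Hart}, for every $h\in\cA_w$ we have
\begin{align*}
(\lan h,\cdot\ran_w\otimes\id)\ch(\De)
&=\Res_{A[[x]]/A}\begin{bmatrix}h(x)\det B\;dx_1\wedge\ldots\wedge dx_n\\ f_1(x),\ldots,f_n(x)\end{bmatrix}\\
&=\Res_{A[[x]]/A}\begin{bmatrix}h(x)\,dx_1\wedge\ldots\wedge dx_n\\ x_1-y_1,\ldots,x_n-y_n\end{bmatrix}=h(y).
\end{align*}
Thus the form \eqref{form-eq} is the inverse of $\ch(\De)$.
\end{proof}

\end{document}
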